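\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\Li}{Li}
\newcommand{\A}{\mathscr{A}}
\newcommand{\RR}{\mathscr{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Theorem $(1+1.9)$]{A short proof of Theorem $\mathbf{(1+1.9)}$\\ on the Goldbach Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Liu showed that every large even integer is of the form $p+rq$, with $p$ and $q$ prime, $r$ equal to $1$ or prime, and $r\le q^{0.9}$. We give a short proof, and raise the constant in their lower bound for the number of representations from $0.0004$ to $0.018$. The proof uses the ordinary linear sieve, a single quadratic weight, and no level of distribution beyond $1/2$. All of its numerical work can be checked by hand.
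\end{abstract}

\maketitle

\section{Introduction}

\subsection{The binary Goldbach Conjecture}
For an even integer $N$ and $1\le a\le2$, let $D_{1,a}(N)$ count the solutions of
\[
N=p+rq,\qquad r\le q^{a-1},
\]
in which $p,q$ are primes and $r$ is a prime or $1$. Following Li and Liu \cite{LL}, we call the assertion that $D_{1,a}(N)>0$ for all large even $N$ \emph{Proposition $(1+a)$}. At $a=1$ this is Goldbach's conjecture for large $N$. The natural unit for these counts is
\[
\Theta=\frac{C(N)N}{\log^2N},\qquad
C(N)=\prod_{p>2}\Big(1-\frac1{(p-1)^2}\Big)\prod_{p\mid N,\ p>2}\frac{p-1}{p-2}.
\]
Chen \cite{Chen73} settled the case $a=2$ by proving $D_{1,2}(N)\ge0.67\,\Theta$. Later values of the constant include $0.81$ (Chen \cite{Chen78}), $0.8285$ (Cai--Lu \cite{CL}), $0.836$ (Wu \cite{Wu04}), $0.867$ (Cai \cite{Cai}) and $0.899$ (Wu \cite{Wu08}).

The main theorem of Li and Liu \cite[Theorem 1.1]{LL} is the bound $D_{1,1.9}(N)>0.0004\,\Theta$. Their proof starts from an inequality with twelve sieve sums, obtained by repeated use of Buchstab's identity. It then needs the well-factorable linear sieve, Fouvry's mean value theorem beyond level $1/2$ \cite{Fou}, and the numerical evaluation of multiple integrals. We prove the following without any of these.

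\begin{theorem}\label{main}
Proposition $(1+1.9)$ holds. Indeed, for all sufficiently large even $N$,
\[
D_{1,1.9}(N)>0.018\,\frac{C(N)N}{\log^2N}.
\]
\end{theorem}

We sift the numbers $N-p$ up to $N^{1/13}$, and give each survivor the weight
\[
w=(j-2)(j-4)-3\ell,
\]
where $j$ and $\ell$ count its prime factors in $[N^{1/13},N^{1/5})$ and $[N^{1/5},N^{1/3})$. Expanding $w$ gives four sieve sums. We never compute them separately, because their main terms combine into the integral of $w$ over the partitions of $1/2$ into an even number of parts. Up to a small correction this integral is $3\log\frac{11}4+2\log\frac32$. One application of Chen's switching principle then removes all unwanted numbers of positive weight. Apart from the prime number theorem, the only results quoted are the linear sieve and the Pan--Ding form of the Bombieri--Vinogradov theorem, which are the usual inputs for Chen's theorem itself.

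\subsection{Related results}
Switching gives $D_{1,2}(N)-D_{1,1.9}(N)\le(8\log\frac{10}9+o(1))\Theta$, where $8\log\frac{10}9=0.8428\ldots$. So the theorem of Li and Liu can also be deduced from \cite{Cai} or \cite{Wu08}, or from R.~Li's bound \cite{Li}, which uses Lichtman's distribution theorems \cite{Lic}. Those results need elaborate weights together with a double sieve or with levels beyond $1/2$. Smaller exponents have also been obtained. Guo, Li, Luo, Shen and Yan \cite{GLLSY}, continuing work of Chan and of Zhu, reach $a=1.699998$ with levels beyond $1/2$ and extensive computer verification. Our aim is simplicity, and we do not compete with that exponent.

Several ideas below are borrowed. Sums over pairs of primes with a positive sign occur in the refined forms of Chen's weights \cite{Chen78,Wu04,LL}, and a weight that is quadratic in the numbers of prime factors from eight ranges is used in \cite[\S2.1]{GLLSY}. Switching the whole positive part of a weight is the scheme of Matom\"aki and Zuniga-Alterman \cite{MZ}; see also \cite[Lemma 2.1]{GLLSY}. Products of two primes of similar size are removed as in \cite{LL}. The description of the sieve functions by partitions comes from Selberg's parity examples \cite[p.~239]{HR}. Our contribution is the particular weight $w$, which succeeds at level $1/2$ and can be evaluated by hand.

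\subsection{Outline of the paper}
Sections \ref{sec2} and \ref{sec3} contain standard material on the linear sieve and on switching. The weighted inequality is proved in \S\ref{sec4}, and Theorem \ref{main} in \S\ref{sec5}. Section \ref{sec6} explains the choice of weight and comments on the other theorems of \cite{LL}.

\medskip
\noindent\textbf{Notation.}
The letter $p$ always denotes a prime, and $P^+(n)$ is the largest prime factor of $n$. Asymptotic notation refers to $N\to\infty$ through even integers, and $\varepsilon\in(0,1/100)$ is fixed. We put
\[
z=N^{1/13},\qquad t(n)=\frac{\log n}{\log N},\qquad P(y)=\prod_{p<y,\ p\nmid N}p .
\]
Note that $\Theta\gg N/\log^2N$, and that a positive integer up to $N$ has at most $13$ prime factors $p\ge z$.

\section{Preliminary lemmas}\label{sec2}

\subsection{The linear sieve}
Let $F$ and $f$ be the continuous functions with $F(s)=2e^\gamma/s$ and $f(s)=0$ for $0<s\le2$, and
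\[
(sF(s))'=f(s-1),\qquad (sf(s))'=F(s-1)\qquad(s>2).
\]
The next lemma is the linear sieve \cite[(12.12), (12.13)]{FI} for the density $1/\varphi(d)$. We have inserted Mertens' formula $\prod_{p\mid P(y)}(1-\frac1{p-1})\sim2e^{-\gamma}C(N)/\log y$.

\begin{lemma}\label{sieve}
Let $(a_n)$ be a finite sequence of non-negative numbers, let $X\ge0$, and let $z\le y<Q\le N$. Put
\[
s=\frac{\log Q}{\log y},\qquad M=\frac{2e^{-\gamma}C(N)X}{\log y},\qquad
R=\sum_{\substack{d\le Q\\ d\mid P(y)}}\Big|\sum_{d\mid n}a_n-\frac X{\varphi(d)}\Big|.
\]
Then, uniformly in these data,
\[
(f(s)+o(1))M-R\le\sum_{(n,P(y))=1}a_n\le(F(s)+o(1))M+R .
\]
\end{lemma}

\subsection{Sieve functions and partitions}
A \emph{partition} of $u$ is a tuple $(t_1,\dots,t_k)$ of real \emph{parts} $t_i\ge1/13$ with sum $u$. A \emph{step function} is a function $\phi$ of finite tuples with entries in $[1/13,1]$, whose value depends only on the number of entries in each interval of some fixed finite subdivision of $[1/13,1]$. Define
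\[
I_k(u;\phi)=\frac1{k!}\int\phi(t_1,\dots,t_k)\,\frac{dt_1\cdots dt_{k-1}}{t_1\cdots t_k},\qquad I_k(u)=I_k(u;1),
\]
where the integral is over the partitions of $u$ into $k$ parts. Thus $I_k(u)=0$ for $u<k/13$, and $I_1(u)=1/u$ for $u\ge1/13$.

If we multiply the integrand by $u=t_1+\dots+t_k$ and use symmetry, we find that
\begin{equation}\label{bias}
uI_k(u;\phi)=\frac1{(k-1)!}\int\phi(t_1,\dots,t_k)\,\frac{dt_1\cdots dt_{k-1}}{t_1\cdots t_{k-1}}\qquad(k\ge2).
\end{equation}
We shall also use the formula for two parts that are both at least $c$:
\begin{equation}\label{two}
\frac12\int_c^{u-c}\frac{dt}{t(u-t)}=\frac{\log(u/c-1)}u\qquad(u\ge2c).
\end{equation}

\begin{lemma}\label{parity}
For $u\ge1/13$,
\[
\frac{13}{2e^\gamma}F(13u)=\sum_{k\ \mathrm{odd}}I_k(u),\qquad
\frac{13}{2e^\gamma}f(13u)=\sum_{k\ \mathrm{even}}I_k(u).
\]
\end{lemma}

\begin{proof}
Call the right-hand sides $G(u)$ and $g(u)$. For $u\le2/13$ they equal $1/u$ and $0$. By \eqref{bias} we have $uI_k(u)=\int_0^{u-1/13}I_{k-1}(v)\,dv$ for $k\ge2$. Hence $G$ and $g$ are continuous, and
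\[
(uG(u))'=g(u-\tfrac1{13}),\qquad (ug(u))'=G(u-\tfrac1{13})\qquad(u>\tfrac2{13}).
\]
The left-hand sides have the same initial values and satisfy the same equations.
\end{proof}

\subsection{Integers without small prime factors}
By Mertens' theorem, the measure with mass $1/p$ at $t(p)$ for each $z\le p\le N$ tends weakly to $dt/t$ on $[1/13,1]$. This remains true with $1/(p-1)$ in place of $1/p$, and with the primes dividing $N$ omitted. We use this fact to replace sums over primes by integrals.

Let $\RR$ be the set of squarefree composite $n\le N$ with no prime factor below $z$. For $n=p_1\cdots p_k$ we write $\phi(n)=\phi(t(p_1),\dots,t(p_k))$.

\begin{lemma}\label{count}
For every step function $\phi$,
\[
\sum_{n\in\RR}\phi(n)=\Big(\sum_{k\ge2}I_k(1;\phi)+o(1)\Big)\frac N{\log N}.
\]
\end{lemma}

\begin{proof}
Fix $2\le k\le13$ and intervals $T_1,\dots,T_k\subset[1/13,1]$. It suffices to count the ordered tuples of primes with $p_1\cdots p_k\le N$ and $t(p_i)\in T_i$, and to divide by $k!$, since only $O(N/z)$ tuples contain a repeated prime. Fix $m=p_1\cdots p_{k-1}\le N/z$ and put $v=1-t(m)$. By the prime number theorem, the number of choices for $p_k$ is always $O(N/(m\log N))$, and it equals
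\[
\Big(\frac{\mathbf 1_{v\in T_k}}v+o(1)\Big)\frac N{m\log N}
\]
uniformly when $v$ is at distance at least $\varepsilon$ from the ends of $T_k$. The remaining $m$ contribute $O(\varepsilon N/\log N)$. Now replace the sums over $p_1,\dots,p_{k-1}$ by integrals, and let $\varepsilon\to0$.
\end{proof}

\section{Equidistribution of primes}\label{sec3}

We need the following case of the mean value theorem of Pan and Ding \cite{PD}; see \cite[Corollary 8.12]{PP} or \cite[Lemma 2.3]{Wu04}. The term $m=1$ alone gives the Bombieri--Vinogradov estimate.

\begin{lemma}\label{BV}
Suppose that $c_m\ll1$ and $2\le y_m\le N/m$ for all $m\le N^{12/13}$. Then
\[
\sum_{\substack{d\le N^{1/2-\varepsilon}\\(d,N)=1}}\mu^2(d)\,
\bigg|\sum_{\substack{m\le N^{12/13}\\(m,d)=1}}c_m
\bigg(\sum_{\substack{p\le y_m\\ mp\equiv N\bmod d}}1-\frac{\Li(y_m)}{\varphi(d)}\bigg)\bigg|
\ll\frac N{\log^3N}.
\]
\end{lemma}

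Here $\Li(y_m)$ may be replaced by $\pi(y_m)$, since the difference is $O(N/(m\log^5N))$ by the prime number theorem. We deduce Chen's switching principle in the form we need.

\begin{lemma}\label{switch}
For every non-negative step function $\phi$,
\[
\sum_{\substack{n\in\RR\\ N-n\ \mathrm{prime}}}\phi(n)\le\Big(8\sum_{k\ge2}I_k(1;\phi)+o(1)\Big)\Theta .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{sieve} to the numbers $N-n$, $n\in\RR$, with weights $\phi(n)$. Take $X=\sum_{n\in\RR}\phi(n)$, $Q=N^{1/2-\varepsilon}$ and $y=Q^{1/2}$. As $F(2)=e^\gamma$, the sum to be estimated is at most
\[
\frac{(4+o(1))C(N)X}{(1/2-\varepsilon)\log N}+R+O(y).
\]

To bound $R$, write $n=mp$ with $p=P^+(n)$, so that $m\le N^{12/13}$. For fixed $m$, the range $P^+(m)<p\le N/m$ splits into $O(1)$ intervals on which $\phi(mp)$ is constant. The weight of $mp$ is therefore a sum of $O(1)$ terms $c_m\mathbf 1_{p\le y_m}$ of the kind allowed in Lemma \ref{BV}. For $d\mid P(y)$, the congruence $mp\equiv N\bmod d$ implies $(m,d)=1$. Imposing $(m,d)=1$ in the sum $X$ changes it by $O(N/z)$, because all prime factors of $m$ are at least $z$. Hence
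\[
R\ll\frac N{\log^3N}+\frac Nz\sum_{d\le Q}\frac1{\varphi(d)}=o(\Theta).
\]
Evaluate $X$ by Lemma \ref{count}, and let $\varepsilon\to0$.
\end{proof}

\section{The weighted sieve}\label{sec4}

Call a part \emph{small} if it lies in $[\frac1{13},\frac15)$, \emph{medium} if it lies in $[\frac15,\frac13)$, and \emph{large} if it is at least $\frac13$. The same words apply to a prime $p$ according to the size of $t(p)$. To a tuple with $j$ small and $\ell$ medium entries we attach the weight
\begin{equation}\label{w}
w=(j-2)(j-4)-3\ell=8-5j-3\ell+2\binom j2 .
\end{equation}
For $j\le4$, the only positive values of $w$ are these:
\begin{equation}\label{table}
\begin{array}{c|cccc}
(j,\ell)&(0,0)&(0,1)&(0,2)&(1,0)\\ \hline
w&8&5&2&3
\end{array}
\end{equation}

Since $8\log\frac{10}9<0.8429$, we can fix $\tau\in(\frac13,\frac9{19})$ so close to $\frac9{19}$ that
\begin{equation}\label{tau}
8\log\frac{1-\tau}\tau<0.843 .
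\end{equation}
Define a non-negative step function $b$ by
\[
b=\begin{cases}
\max(w,0)&\text{if there are at least three entries},\\
8&\text{if there are exactly two entries, both at least }\tau,\\
0&\text{otherwise}.
\end{cases}
\]

Let $\A=\{N-p:p<N,\ p\nmid N\}$, and let $S(\A_m,y)$ be the number of $n\in\A$ with $m\mid n$ and $(n,P(y))=1$. Every element of $\A$ is coprime to $N$. So the last condition says that $n$ has no prime factor below $y$, and $S(\A_m,y)=0$ unless $(m,N)=1$.

\begin{proposition}\label{weighted}
We have
\[
8D_{1,1.9}(N)\ge8S_1-5S_2-3S_3+2S_4-S_5+o(\Theta),
\]
where
\[
S_1=S(\A_1,z),\qquad S_2=\sum_{p\ \mathrm{small}}S(\A_p,z),\qquad S_3=\sum_{p\ \mathrm{medium}}S(\A_p,z),
\]
\[
S_4=\sum_{\substack{p_1<p_2\\ \mathrm{both\ small}}}S(\A_{p_1p_2},z),\qquad
S_5=\sum_{\substack{n\in\RR\\ N-n\ \mathrm{prime}}}b(n).
\]
\end{proposition}

\begin{proof}
Consider the $n\in\A$ with no prime factor below $z$. Each is counted $O(1)$ times on the right. We may ignore those that are not squarefree or are less than $N^{19\tau/9}$, since they number $O(N/z+N^{19\tau/9})=o(\Theta)$. By \eqref{w}, each remaining $n$ is counted with weight $w(n)-b(n)$.

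If $n$ has at least three prime factors, or has two that are both at least $N^\tau$, this weight is at most $0$. Otherwise it is at most $8$ by \eqref{table}, and $n=rq$ with $q$ prime, $r$ equal to $1$ or prime, and $r<N^\tau\le n^{9/19}$. Then $r^{10}\le q^9$, so $n$ gives a solution counted by $D_{1,1.9}(N)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

\subsection{Evaluation of $S_1,S_2,S_3,S_4$}
Each term of these sums is $S(\A_m,z)$ with $m\le N^{2/5}$, and we may assume $(m,N)=1$. Apply Lemma \ref{sieve} with
\[
X=\Li(N)/\varphi(m),\qquad y=z,\qquad Q=N^{1/2-\varepsilon}/m>z .
\]
We take the lower bound in $S_1,S_4$ and the upper bound in $S_2,S_3$. The remainder belonging to $d\mid P(z)$ is
\[
\pi(N;md,N)-\Li(N)/\varphi(md)+O(\log N).
\]
The squarefree modulus $md\le N^{1/2-\varepsilon}$ determines $m$ and $d$, so the remainders total $o(\Theta)$ by Lemma \ref{BV}. By Lemma \ref{parity}, the main term for $S(\A_m,z)$ is
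\[
\frac{4\Theta}{\varphi(m)}\Big(\sum_kI_k\big(\tfrac12-t(m)\big)+O(\varepsilon)+o(1)\Big),
\]
with $k$ even in the lower bound and odd in the upper bound.

We now sum over $m$, pass to integrals, and let $\varepsilon\to0$. By symmetry in the parts,
\begin{gather*}
\int_{1/13}^{1/5}I_{k-1}(\tfrac12-t)\frac{dt}t=I_k(\tfrac12;j),\qquad
\int_{1/5}^{1/3}I_{k-1}(\tfrac12-t)\frac{dt}t=I_k(\tfrac12;\ell)\qquad(k\ge2),\\
\frac12\int_{1/13}^{1/5}\int_{1/13}^{1/5}I_{k-2}(\tfrac12-t-t')\frac{dt\,dt'}{tt'}
=I_k\big(\tfrac12;\tbinom j2\big)\qquad(k\ge4).
\end{gather*}
Also $I_2(\frac12;\binom j2)=0$, because two small parts cannot add up to $\frac12$. Thus the bounds for $S_1,S_2,S_3,S_4$ all have the form
\[
4\Theta\Big(\sum_{k\ \mathrm{even}}I_k(\tfrac12;\phi)+o(1)\Big),
\]
with $\phi=1,\ j,\ \ell,\ \binom j2$ respectively. A partition of $\frac12$ has at most six parts, so \eqref{w} gives
\begin{equation}\label{lower}
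8S_1-5S_2-3S_3+2S_4\ge(8L+o(1))\Theta,\qquad L=\frac12\sum_{k=2,4,6}I_k(\tfrac12;w).
\end{equation}

\subsection{Evaluation of $L$}
\emph{Two parts.} Let $t$ be the lesser part. Then $w$ equals $3$, $0$ and $2$ for $t$ in $(\frac1{13},\frac16)$, $(\frac16,\frac15)$ and $(\frac15,\frac14)$ respectively. Hence
\[
\frac12I_2(\tfrac12;w)=\int_{1/13}^{1/4}\frac{w\,dt}{t(1-2t)}=3\log\frac{11}4+2\log\frac32>3.8457 .
\]

\emph{Four parts.} At least three parts are small, since $\frac25+\frac2{13}>\frac12$, and no part exceeds $\frac7{26}<\frac13$. If all four are small then $w=0$. Otherwise $(j,\ell)=(3,1)$ and $w=-4$. Therefore
\[
\frac12I_4(\tfrac12;w)=-\frac13\int_\Delta\frac{dt_1\,dt_2\,dt_3}{t_1t_2t_3t_4},
\]
where $\Delta$ is the tetrahedron given by $t_1,t_2,t_3\ge\frac1{13}$ and $t_4=\frac12-t_1-t_2-t_3\ge\frac15$. Its volume is $\frac16(\frac9{130})^3$. The integrand $\exp(-\sum\log t_i)$ is convex, so its mean over $\Delta$ is at most the mean of its values at the vertices. One of these values is $13^3\cdot\frac{26}7$, and the other three are $13^3\cdot\frac{50}{19}$. It follows that
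\[
\frac12I_4(\tfrac12;w)\ge-\frac13\cdot\frac{0.9^3}6\cdot\frac14\Big(\frac{26}7+\frac{150}{19}\Big)>-0.1176 .
\]

\emph{Six parts.} All parts are small, so $w=8$ and the contribution is non-negative.

Adding the three cases, we obtain
\begin{equation}\label{L}
L>3.728 .
\end{equation}

\subsection{Evaluation of $S_5$}
Lemma \ref{switch} gives
\begin{equation}\label{upper}
S_5\le\big(8(U_1+U_2+U_3)+o(1)\big)\Theta,
\end{equation}
where $U_1$, $U_2$, $U_3$ are the contributions to $\sum_kI_k(1;b)$ from the partitions with $k=2$, with $k\ge3$ and $j\le4$, and with $j\ge5$, respectively.

\medskip
\emph{The term $U_1$.} By \eqref{two} and \eqref{tau},
\begin{equation}\label{U1}
U_1=8\log\frac{1-\tau}\tau<0.843 .
\end{equation}

\emph{The term $U_2$.} Apart from the single point $(\frac13,\frac13,\frac13)$, a partition of $1$ has at most two large parts. By \eqref{table}, a partition with $k\ge4$, $j\le4$ and $w>0$ would have two medium and two large parts. This is impossible, as $\frac25+\frac23>1$. For $k=3$ the same table shows that, almost everywhere,
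\[
b=3\cdot\mathbf 1_{\text{two parts are large}}+2\cdot\mathbf 1_{\text{no part is small}} .
\]
Accordingly $U_2=3J+2K$. By \eqref{two} and the substitution $t=1/(u+1)$,
\[
J=\int_{1/13}^{1/3}\frac{\log(2-3t)}{t(1-t)}\,dt=\int_2^{12}\log\Big(\frac{2u-1}{u+1}\Big)\frac{du}u,
\]
and by \eqref{bias} and \eqref{two},
\[
K=\int_{2/5}^{4/5}\frac{\log(5v-1)}v\,dv=\int_2^4\log(u-1)\frac{du}u .
\]
The polynomial $x-\frac{x^2}2+\frac{x^3}3-\frac{x^4}4$ is a lower bound for $\log(1+x)$ when $x\ge0$, and an upper bound when $-1<x\le0$. Taking $x=-\frac1{2u}$ and $x=\pm\frac1u$, we get
\begin{align*}
J&\le\int_2^{12}\Big(\log2-\frac3{2u}+\frac3{8u^2}-\frac3{8u^3}+\frac{15}{64u^4}\Big)\frac{du}u\\
&<1.24196-0.625+0.04558-0.01555+0.00366=0.65065,\\
K&\le\int_2^4\Big(\log u-\frac1u-\frac1{2u^2}-\frac1{3u^3}-\frac1{4u^4}\Big)\frac{du}u\\
&<0.72068-0.25-0.04687-0.01215-0.00366=0.408 .
\end{align*}
The two leading terms here are $\log2\cdot\log6$ and $\frac32\log^22$, and all the others are rational. Thus
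\begin{equation}\label{U2}
U_2<2.768 .
\end{equation}

\emph{The term $U_3$.} Five small parts add up to less than $1$. So a partition of $1$ with $j\ge5$ consists, for some $i\ge5$, of $i$ small parts $t_1,\dots,t_i$ together with either
\begin{itemize}
\item[(a)] exactly one more part, which is small; or
\item[(b)] one or more further parts, none of them small.
\end{itemize}
Put $v=1-t_1-\dots-t_i$. Then $v<\frac15$ in case (a) and $v\ge\frac15$ in case (b). Using \eqref{bias} in case (a) and symmetry in case (b), we can write
\[
U_3=\sum_{i\ge5}\frac1{i!}\int_{[1/13,1/5)^i}\rho_i(v)\,\frac{dt_1\cdots dt_i}{t_1\cdots t_i}.
\]
Here $\rho_i(v)=0$ for $v<\frac1{13}$, and $\rho_i(v)=(i-1)(i-3)$ for $\frac1{13}\le v<\frac15$. For $v\ge\frac15$,
\[
\rho_i(v)=\sum_{h\ge1}I_h\big(v;\ \mathbf 1_{\text{no part is small}}\cdot\max(w_i-3\ell,0)\big),\qquad w_i=(i-2)(i-4).
\]
We claim that
\begin{equation}\label{rho}
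\rho_5\le9,\qquad \rho_i\le5(w_i-3)=5(i-1)(i-5)\quad(i\ge6).
\end{equation}
This is clear for $v<\frac15$, so let $v\ge\frac15$.

If $i=5$, then $w_i=3$ and only $\ell=0$ contributes. Since $v\le\frac8{13}<\frac23$, there must be a single large part, and its contribution is $3/v\le9$.

If $i\ge6$, then $w_i\ge8$ and $v\le\frac7{13}<\frac35$, so that $h\le2$. For $v<\frac13$ we have $\rho_i(v)=(w_i-3)/v\le5(w_i-3)$. For $v\ge\frac13$, formula \eqref{two} gives
\[
\rho_i(v)\le w_i\,\frac{1+\max(0,\log(5v-1))}v\le3w_i\le5(w_i-3),
\]
because the minimum of $3v-1-\log(5v-1)$ is $\frac35-\log\frac53>0$. This proves \eqref{rho}.

With $\lambda=\log\frac{13}5<0.956$ we now have
\[
U_3\le\frac{9\lambda^5}{5!}+\sum_{i\ge6}5(i-1)(i-5)\frac{\lambda^i}{i!}.
\]
The terms with $i=5,6,7$ are less than $0.0599$, $0.0266$ and $0.0087$, and each later term is less than a quarter of the one before. Hence
\begin{equation}\label{U3}
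U_3<0.0599+0.0266+\tfrac43\cdot0.0087<0.099 .
\end{equation}

\subsection{Completion of the proof}
Proposition \ref{weighted}, \eqref{lower} and \eqref{upper} give
\[
D_{1,1.9}(N)\ge(L-U_1-U_2-U_3+o(1))\Theta .
\]
By \eqref{L}, \eqref{U1}, \eqref{U2} and \eqref{U3},
\[
L-U_1-U_2-U_3>3.728-0.843-2.768-0.099=0.018,
\]
and Theorem \ref{main} follows. \qed

\section{Further remarks}\label{sec6}

\subsection{Why does a quadratic weight help?}
In our normalization, the Kuhn weight used by Chen is $8-4(j+\ell)$. Lowering the sifting limit gains from the partitions of $\frac12$ into two parts. But once the limit is below $N^{1/8}$ there are partitions into four parts, and with our ranges Chen's weight is $-8$ on all of them. The factor $j-4$ in \eqref{w} removes most of this loss. In exchange, the weight at $(j,\ell)=(1,0)$ falls from $4$ to $3$, and $w$ can be positive for $j\ge5$. The latter costs little because of the factorials in $U_3$.

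If we put $b=0$ on tuples with two entries, the same proof gives $D_{1,2}(N)>0.861\,\Theta$. In \cite[\S3]{LL}, Fouvry's theorem is described as essential for passing the threshold $0.8429$. We see that level $1/2$ is enough.

\subsection{What about the other theorems of Li and Liu?}
We do not reprove their Proposition $(1-1.75)$ on twin primes. Their conditional bound $D_{1,1.4}(N)>0.062\,\Theta$, on the other hand, needs no switching at all. Assume only that the primes have level of distribution $\theta=0.99$, and put $\sigma=0.285<\frac27$. Suppose that $n\in\A$ exceeds $N^{7\sigma/2}$ and has no prime factor below $N^{1/4}$ or in $[N^\sigma,N^{1/2}]$. Then $n$ has at most three prime factors. It cannot have three, since the largest would lie in $[n^{1/3},N^{1/2}]$. So $n$ is prime, or $n=rq$ with $r<N^\sigma\le n^{2/7}$. Lemma \ref{sieve} now gives, for large $N$,
\begin{align*}
D_{1,1.4}(N)&\ge S(\A_1,N^{1/4})-\sum_{N^\sigma\le p\le N^{1/2}}S(\A_p,N^{1/4})+o(\Theta)\\
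&\ge\Big(\frac4\theta\log(4\theta-1)-\int_\sigma^{1/2}\frac{4\,dt}{t(\theta-t)}+o(1)\Big)\Theta>0.64\,\Theta .
\end{align*}

\end{document}
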